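\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Extrinsic Type Analysis]{Extrinsic Type Analysis of Minimal Surfaces: \\ a Brownian Strong Half-space Theorem \\ and its Converse}
\author{Claude}
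\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient extrinsic condition for a properly embedded minimal surface $M$ in $\R^3$ to be {\em parabolic}. If $M$ is parabolic, then Brownian motion on every properly immersed minimal surface which meets $M$ hits $M$ with probability $1$. If $M$ is hyperbolic, then through every point outside $M$ there passes a properly immersed minimal disc whose Brownian motion misses $M$ forever, with probability as close to $1$ as we please. Nothing is assumed about the curvature, topology or area growth of the surfaces. The first statement holds in every complete three-manifold with sectional curvatures bounded from below by $0$. It rests on a comparison between two Brownian motions running on different clocks. We also recover the {\em capacity potentials} of $M$ from an extremal problem in the complement of $M$.
\end{abstract}

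\maketitle

\section{Introduction}\label{secIntro}

A connected surface without boundary is {\em parabolic} if its Brownian motion is recurrent, and {\em hyperbolic} otherwise. The coordinate functions of a minimal surface in $\R^3$ are harmonic, so one expects to be able to read its type from the way it lies in space. This can be attempted from two sides.

\subsection{From within the surface}
The classical tests for parabolicity use capacities or the growth of balls, see \cite{Gri}. S. Markvorsen and V. Palmer \cite{MP} obtained extrinsic tests for submanifolds of spaces with curvature bounded from below, by transplanting functions of the distance $r$ to a pole. Their hypotheses are lower bounds for the radial mean curvature and for the {\em tangency}, that is, the length of the gradient of $r$ along the submanifold. These conditions are sufficient but not necessary; a positive tangency already forces finite topology. While discussing the doubly periodic surface of Scherk, which is hyperbolic by \cite{MMT}, they raise the problem of finding a condition that is both necessary and sufficient for a surface in $\R^3$ to be parabolic \cite[Section 2]{MP}.

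\subsection{From the complement}
By the strong half-space theorem of D. Hoffman and W. Meeks \cite{HM}, two properly immersed minimal surfaces in $\R^3$ intersect unless they are parallel planes. When one of the two is a plane, P. Collin, R. Kusner, W. Meeks and H. Rosenberg \cite{CKMR} proved more: the intersection is so large that Brownian motion on the other surface is certain to find it.

We determine exactly which properly embedded minimal surfaces share this property of the plane. They are the parabolic ones. This gives an answer to the above problem for all properly embedded minimal surfaces. It also turns every parabolic minimal surface into a parabolicity test for other surfaces.

\subsection{Outline of the paper}
Section \ref{secFirst} states the results. Sections \ref{secPrev} and \ref{secEx} compare them with earlier work and with the classical examples. The comparison machinery is set up in Section \ref{secComp} and applied to parabolic surfaces in Section \ref{secPar}. Section \ref{secDiscs} studies an extremal function defined by minimal discs, which is applied to hyperbolic surfaces in Section \ref{secHyp}. Section \ref{secCons} contains consequences, and Section \ref{secCap} treats the capacity potentials.

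\section{A first Look at the Main Results}\label{secFirst}

Surfaces are connected and have no boundary unless we say otherwise. We write $\D$ for the open unit disc and $\T$ for the unit circle.

\begin{theoremA}[Corollary \ref{corHit} and Theorem \ref{thmHyp}]\label{thmA}
Let $M\subset\R^3$ be a properly embedded minimal surface.
\begin{enumerate}[(a)]
\item Suppose that $M$ is parabolic. Let $S$ be a properly immersed minimal surface such that $M$ and $S$ are not parallel planes. Then Brownian motion on $S$, started at any point, hits $M$ with probability $1$.
\item Suppose that $M$ is hyperbolic. Then for all $p\notin M$ and $\varepsilon>0$ there is a proper conformal minimal immersion $X:\D\to\R^3$ with $X(0)=p$, such that Brownian motion started at $0$ never hits $M$ with probability at least $1-\varepsilon$.
\end{enumerate}
\end{theoremA}

Thus {\em $M$ is hyperbolic if and only if it can be avoided}. The best probability of avoiding $M$, among the proper minimal surfaces that meet it, is either $0$ or $1$.

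Part (a) needs neither embeddedness nor a flat ambient space. A surface with non-empty boundary is called parabolic if its Brownian motion reaches the boundary with probability $1$.

\begin{theoremA}[Theorem \ref{thmPar} and Corollary \ref{corHit}]\label{thmB}
Let $N^3$ be a complete Riemannian manifold with non-negative sectional curvatures, and let $M$ be a parabolic, properly immersed minimal surface in $N$. Then every properly immersed minimal surface with non-empty boundary, whose interior is disjoint from $M$, is parabolic.
\end{theoremA}

There is also an exact statement at finite radius.

\begin{theoremA}[Theorem \ref{thmCap}]\label{thmC}
Let $M\subset\R^3$ be a properly embedded minimal surface, transversal to the spheres of radii $\rho<R$ about the origin. Let $\Pi(p)$ be the supremum, over all minimal surfaces through $p\notin M$, of the probability that Brownian motion from $p$ reaches the outer sphere before it meets $M$ or the inner sphere. Then the boundary values of $\Pi$ along $M$ are given by the capacity potential of the extrinsic annulus $M\cap\{\rho<|x|<R\}$.
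\end{theoremA}

\begin{remark}
We note the limits of these results. The criterion of Theorem \ref{thmA} is a condition on the open set $\R^3\setminus M$; it is not a formula in the tangency function. Part (b) is proved only in $\R^3$, and we do not claim that the disc is embedded.
\end{remark}

\section{Previous Results and Methods}\label{secPrev}

The closest earlier result is the case of Theorem \ref{thmB} in which $M$ is a plane.

\begin{theorem}[{\cite[Theorem 3.1]{CKMR}}]\label{thmCKMR}
A properly immersed minimal surface with non-empty boundary, contained in a closed half-space of $\R^3$, is parabolic.
\end{theorem}

Its proof uses explicit superharmonic functions adapted to slabs. Confinement near a plane is also the hypothesis in the recent area bounds of T. Colding and W. Minicozzi \cite{CM}.

Parabolicity enters other half-space theorems in two ways. In \cite{BJP, For, GLMM} it is the surface {\em inside} a region that is assumed parabolic. In \cite{Maz, RSS} the {\em barrier} is parabolic and satisfies curvature bounds. In both cases the conclusion is that a surface without boundary does not exist, or is rigid. As far as we know, neither Theorem \ref{thmB} for general barriers nor any converse has been obtained before.

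We borrow the following ideas. Doubling the variables in a maximum principle is the method of Ishii and Lions \cite{IL}. Its probabilistic form for minimal surfaces is due to R. Neel \cite{Neel}, who couples two Brownian motions through {\em isometries} between the tangent planes. He compares their distance with a Bessel process of dimension $2$, which corresponds to the function $\log r$. Our Lemma \ref{lemPlanes} allows {\em similarities}, so that the two motions run on different clocks. This lowers the dimension to $3/2$ for every position of the two planes, and replaces $\log r$ by $\sqrt r$. Because $\sqrt r$ is bounded near $r=0$, no tubular neighborhood of the barrier is needed.

For the converse we use disc envelopes in the sense of Poletsky \cite{Pol}, and the Riemann--Hilbert deformation of minimal discs by spinors, due to A. Alarc\'on and F. Forstneri\v{c} \cite{AF}. The two were combined by B. Drinovec Drnov\v{s}ek and F. Forstneri\v{c} \cite{DF}. Lemma \ref{lemGlue} and Proposition \ref{propSuper} are versions of their results, and we include proofs of the forms that we need. Proper minimal immersions of $\D$ were first constructed by S. Morales \cite{Mor}. What we add here is the passage from the envelope to Brownian motion on $M$.

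\section{Examples and Test Cases}\label{secEx}

\begin{example}
A properly embedded minimal surface in $\R^3$ is parabolic if it has quadratic area growth \cite{Gri}, two limit ends \cite{CKMR}, or finite genus (see \cite{MeP}). So the {\em catenoid}, the {\em helicoid}, the {\em Riemann examples} and the {\em singly periodic Scherk surfaces} cannot be avoided. In each of their complementary regions, every proper minimal surface with non-empty boundary is parabolic. None of these regions lies in a half-space.
\end{example}

\begin{example}
The {\em doubly periodic Scherk surface} and the embedded {\em triply periodic} minimal surfaces are hyperbolic, see \cite{MMT, CKMR}. Every properly immersed minimal surface intersects each of them. By Theorem \ref{thmA} (b), Brownian motion can nevertheless miss the intersection forever.
\end{example}

\begin{example}
The lower curvature bound in Theorem \ref{thmB} cannot be negative. Let $N$ be the quotient of hyperbolic $3$-space by a cocompact, torsion free Fuchsian group, and let $M$ be its closed totally geodesic surface. A small round disc in the domain of discontinuity spans a hyperbolic plane which embeds properly in $N\setminus M$. Removing a geodesic disc from this plane leaves a surface with boundary which is not parabolic.
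\end{example}

\section{Curvature bounded from Below \\ and Transplanted Functions}\label{secComp}

\subsection{An Inequality for two Planes}
For $\alpha,\beta\in\C^3$ let $\alpha\cdot\beta$ denote the complex bilinear product, and put $|\alpha|^2=\alpha\cdot\bar\alpha$. The vector $\alpha$ is {\em isotropic} if $\alpha\cdot\alpha=0$, that is, if its real and imaginary parts are orthogonal and of equal length. For an isotropic $\alpha$ and a real unit vector $\tau$ we have
\begin{equation}\label{eqIso}
|\alpha\cdot\tau|^2\le\tfrac12|\alpha|^2 .
\end{equation}

\begin{lemma}\label{lemPlanes}
Let $P$ and $Q$ be two-dimensional subspaces of $\R^3$, and let $\tau$ be a unit vector. For every isotropic $\alpha\in P\otimes\C$ there is an isotropic $\beta\in Q\otimes\C$ such that
\begin{equation}\label{eqPlanes}
|\alpha-\beta|^2\le\tfrac32\,|(\alpha-\beta)\cdot\tau|^2 .
\end{equation}
\end{lemma}

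\begin{proof}
If $P=Q$, take $\beta=\alpha$. Otherwise there are an orthonormal basis $e_1,e_2,e_3$ and an angle $\theta\in(0,\pi/2)$ such that
\[
\alpha_0=e_1+i(\cos\theta\,e_2+\sin\theta\,e_3),\qquad
\beta_\pm=e_1\pm i(\cos\theta\,e_2-\sin\theta\,e_3)
\]
are isotropic vectors in $P\otimes\C$ and $Q\otimes\C$, respectively. Every isotropic vector in $P\otimes\C$ is a multiple of $\alpha_0$ or of $\bar\alpha_0$, so it suffices to treat $\alpha=\alpha_0$. Put
\[
c_+=\cos\theta\,e_1+ie_2,\qquad c_-=\sin\theta\,e_1+ie_3 .
\]
Then $c_\pm\cdot\alpha_0=c_\pm\cdot\beta_\pm=0$. Hence $\alpha_0$ and $\beta_\pm$ span the complex plane $\{Z: Z\cdot c_\pm=0\}$. Moreover
\[
|c_+\cdot\tau|^2+|c_-\cdot\tau|^2=1,\qquad |c_+|^2+|c_-|^2=3 .
\]
So for one choice of sign, which we fix and omit, $|c\cdot\tau|^2\le|c|^2/3$. The vector
\[
Z=\tau-\frac{c\cdot\tau}{|c|^2}\,\bar c
\]
satisfies $Z\cdot c=0$ and $Z\cdot\tau=|Z|^2=1-|c\cdot\tau|^2/|c|^2\ge2/3$. Therefore $|Z\cdot\tau|^2\ge\frac23|Z|^2>0$. By \eqref{eqIso}, $Z$ is not a multiple of $\beta_\pm$. Thus $Z=\mu(\alpha_0-\lambda\beta_\pm)$ with $\mu\ne0$, and $\beta=\lambda\beta_\pm$ satisfies \eqref{eqPlanes}.
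\end{proof}

\subsection{Transplanting from one Surface to Another}
In the rest of this section and in the next, $N^3$ is a complete Riemannian manifold with non-negative sectional curvatures, and $Y:M\to N$ is a proper minimal immersion.

\begin{definition}
For a continuous function $f:M\to[0,\infty)$ and a constant $c>0$, the {\em transplant} of $f$ is the function on $N$ given by
\begin{equation}\label{eqTrans}
F(q)=\min_{y\in M}\Big(f(y)+c\sqrt{\dist(q,Y(y))}\Big).
\end{equation}
A point $y$ where the minimum is attained is a {\em foot point} of $q$.
\end{definition}

Since $Y$ is proper, foot points exist. The function $F$ is continuous. If $q_n\to q$, then foot points of the $q_n$ subconverge to a foot point of $q$.

\begin{theorem}\label{thmTrans}
Let $X:U\to N\setminus Y(M)$ be a minimal immersion of a surface $U$. Suppose that for every $x\in U$ the point $X(x)$ has a foot point in a neighborhood of which $f$ is superharmonic. Then $F\circ X$ is superharmonic on $U$.

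In particular, $\sqrt{\dist(X,Y(M))}$ is superharmonic on $U$.
\end{theorem}

\begin{proof}
We work in an isothermal coordinate $z=z_1+iz_2$ on $U$. Translate it so that a given point $x$ is $z=0$, and let $y_0$ be a foot point as in the statement. Let $\gamma:[0,r]\to N$ be a minimizing unit speed geodesic from $Y(y_0)$ to $X(x)$; here $r>0$. We identify the tangent spaces along $\gamma$ with $\R^3$ by parallel transport, and put $\tau=\gamma'$.

The vector $\alpha=\partial_1X+i\,\partial_2X$ at $z=0$ is isotropic. Lemma \ref{lemPlanes} gives an isotropic vector $\beta$, tangent to $M$ at $y_0$, which satisfies \eqref{eqPlanes}. In an isothermal coordinate on $M$ centered at $y_0$ we can choose a map $y(z)=\kappa z$ or $y(z)=\kappa\bar z$, with $\kappa\in\C$, such that
\[
\partial_1(Y\circ y)+i\,\partial_2(Y\circ y)=\beta\quad\text{at }z=0 .
\]
Near $0$ the maps $X$ and $Y\circ y$ are harmonic, and $f\circ y$ is superharmonic. Put
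\[
A(z)=\exp^{-1}_{\gamma(r)}X(z),\qquad B(z)=\exp^{-1}_{\gamma(0)}Y(y(z)),\qquad Z=A-B .
\]
The Christoffel symbols of normal coordinates vanish at the center. Hence $Z(0)=0$ and $\Delta Z(0)=0$. Also $\partial_1Z+i\,\partial_2Z=\alpha-\beta$ at $0$.

The curve $t\mapsto\exp_{\gamma(t)}\big((1-t/r)B(z)+(t/r)A(z)\big)$ joins $Y(y(z))$ to $X(z)$. We apply the second variation formula for length to this curve and discard the curvature term, which is non-positive. This gives
\[
\dist\big(X(z),Y(y(z))\big)\le r+Z\cdot\tau+\frac{|Z^\perp|^2}{2r}+O(|z|^3),
\]
where $Z^\perp$ is the component of $Z$ orthogonal to $\tau$. Taking square roots,
\begin{equation}\label{eqBarrier}
F(X(z))\le f(y(z))+c\Big(\sqrt r+\frac{Z\cdot\tau}{2\sqrt r}+\frac{2|Z|^2-3(Z\cdot\tau)^2}{8r^{3/2}}\Big)+O(|z|^3).
\end{equation}
We average over the circle $|z|=s$. The mean of $f\circ y$ is at most $f(y_0)$. The mean of $Z$ is $O(s^3)$. The mean of $2|Z|^2-3(Z\cdot\tau)^2$ is
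\[
\frac{s^2}{2}\Big(2|\alpha-\beta|^2-3|(\alpha-\beta)\cdot\tau|^2\Big)+O(s^3),
\]
and the bracket is non-positive by \eqref{eqPlanes}. Since $F(X(0))=f(y_0)+c\sqrt r$, the mean of $F\circ X$ is at most $F(X(0))+O(s^3)$.

This holds at every point. So, for $h$ harmonic and $\eta>0$, the function $F\circ X-h-\eta|z|^2$ has no local minimum. Letting $\eta\to0$ shows that $F\circ X$ is superharmonic. The last assertion is the case $f=0$.
\end{proof}

\section{Parabolic Surfaces cannot be Avoided}\label{secPar}

\begin{theorem}\label{thmPar}
Suppose that $M$ is parabolic. Let $X:S\to N$ be a proper minimal immersion of a surface with or without boundary. Let $D$ be a connected open subset of the interior of $S$, whose boundary $\partial D$ in $S$ is non-empty, and suppose that $X(D)\cap Y(M)=\emptyset$. Then every bounded continuous function $v$ on $\overline D$ which is subharmonic in $D$ satisfies
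\[
\sup_D v\le\sup_{\partial D}v .
\]
\end{theorem}

\begin{proof}
There are a non-empty compact set $K\subset M$ and a proper continuous function $f:M\to[0,\infty)$ which vanishes on $K$ and is superharmonic outside $K$. Indeed, if $M$ is compact we take $K=M$. Otherwise let $K$ be a closed disc, and let $M_j$ be a smooth compact exhaustion of $M$. Let $u_j$ be $0$ on $K$, $1$ outside $M_j$, and harmonic in between. Parabolicity means that $u_j\to0$ locally uniformly, and we take for $f$ the sum of a sufficiently sparse subsequence.

Suppose that the theorem fails. After adding a constant, $v\le0$ on $\partial D$ and $v$ is positive somewhere. Put $d=\dist(X,Y(M))$, and fix $c>0$ so small that $v-c\sqrt d$ is positive somewhere. For $\eta>0$ let $F_\eta$ be the transplant of $\eta f$ with constant $c$. Then $F_\eta\circ X$ decreases to $c\sqrt d$ as $\eta\to0$. Since $f$ is proper, so is $F_\eta$, and hence so is $F_\eta\circ X$. For small $\eta$ the function $v-F_\eta\circ X$ therefore attains a positive maximum on $\overline D$. The set $\mathcal A$ of maximum points is compact and contained in $D$.

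We claim that for some $x\in\mathcal A$ the point $X(x)$ has a foot point in $K$. If not, the same holds for all $x$ in a neighborhood of $\mathcal A$. There $v-F_\eta\circ X$ is subharmonic by Theorem \ref{thmTrans}. The strong maximum principle shows that $\mathcal A$ is open. Hence $D=\mathcal A$ is compact, which contradicts $\partial D\ne\emptyset$.

Since $f=0$ on $K$, the claim gives
\[
v-F_\eta\circ X\le m:=\max_{\overline D}\Big(v-c\sqrt{\dist(X,Y(K))}\Big).
\]
The number $m$ is positive and independent of $\eta$, and it is attained because $X$ is proper. Letting $\eta\to0$ we get $v-c\sqrt d\le m$. Since $d\le\dist(X,Y(K))$, equality holds at a point where $m$ is attained, and this point lies in $D$. But $v-c\sqrt d$ is subharmonic in $D$ by Theorem \ref{thmTrans}. So it equals $m>0$ on all of $\overline D$, which is impossible on $\partial D$.
\end{proof}

\begin{corollary}\label{corHit}
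Suppose that $M$ is parabolic, and let $X:S\to N$ be a proper minimal immersion. If the set $\Sigma=\partial S\cup X^{-1}(Y(M))$ is non-empty, then Brownian motion on $S$ hits $\Sigma$ with probability $1$.
\end{corollary}

\begin{proof}
Let $D$ be a component of $S\setminus\Sigma$, and let $v(x)$ be the probability that Brownian motion started at $x\in D$ never leaves $D$. Then $v$ is bounded and harmonic. Two minimal surfaces with a common interior point intersect in a set containing an arc through that point, see \cite[Chapter 7]{CMbook}. So every point of $\partial D$ lies on an arc in $\Sigma$, and is therefore regular for the Dirichlet problem. It follows that $v$ extends continuously by $0$ to $\partial D$. By Theorem \ref{thmPar}, $v=0$.
\end{proof}

This proves Theorem \ref{thmB}. It also proves Theorem \ref{thmA} (a), since in that case $\Sigma$ is non-empty by \cite{HM}.

\section{Minimal Discs and an Extremal Function}\label{secDiscs}

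From now on the ambient space is $\R^3$. We write $|E|$ for the normalized Lebesgue measure of a subset $E$ of $\T$ or of $\T\times\T$. Integrals over $\T$ are normalized in the same way.

\subsection{Attaching Discs}
The map
\[
\Phi(s_1,s_2)=\big(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\big)
\]
is a double covering of the non-zero isotropic vectors by $\C^2\setminus\{0\}$.

\begin{definition}
A {\em polynomial disc} is a map
\[
X:\cD\to\R^3,\qquad X(z)=x+\re\int_0^z\Phi(s(\xi))\,d\xi ,
\]
where $s$ is a $\C^2$-valued polynomial. A {\em family} is a map
\[
G:\T\times\cD\to\R^3,\qquad G(\zeta,\xi)=\re\int_0^\xi\Phi(\sigma(\zeta,\eta))\,d\eta ,
\]
where $\sigma$ is a $\C^2$-valued polynomial in its second variable, with coefficients that are continuous functions of $\zeta$.
\end{definition}

A polynomial disc is conformal and harmonic, and it is an immersion wherever $s\neq0$. Constant discs are allowed. A small change of the constant term of $s$ turns any polynomial disc into an immersion. Conversely, a conformal minimal immersion defined near $\cD$ has the above form with $s$ holomorphic. It is therefore a uniform limit of polynomial discs with the same center.

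\begin{lemma}\label{lemGlue}
Let $X$ be a polynomial disc and $G$ a family. There are polynomial discs $X^n$ with $X^n(0)=X(0)$, and integers $k_n\to\infty$, such that
\begin{equation}\label{eqGlue}
\sup_{\zeta\in\T,\ 0\le t\le1}\big|X^n(t\zeta)-X(t\zeta)-G(\zeta,(t\zeta)^{k_n})\big|\to0 .
\end{equation}
Consequently:
\begin{enumerate}[(i)]
\item $X^n\to X$ locally uniformly in $\D$.
\item Let $K\subset\cD$ be compact and $O\subset\R^3$ open. If $X(K)\subset O$, and $X(\zeta)+G(\zeta,\cD)\subset O$ for all $\zeta\in K\cap\T$, then $X^n(K)\subset O$ for all large $n$.
\item For $E\subset\T$ measurable and $V\subset\R^3$ open,
\[
\liminf_n|\{\zeta\in E: X^n(\zeta)\in V\}|\ge|\{(\zeta,\xi)\in E\times\T: X(\zeta)+G(\zeta,\xi)\in V\}| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By uniform approximation on $\T$ and a diagonal argument, we may assume that the coefficients of $\sigma$ are Laurent polynomials in $\zeta$. For a large odd integer $k=2l+1$, replace the polynomial $s$ which defines $X$ by the polynomial
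\[
s(z)+\sqrt k\,z^l\sigma(z,z^k).
\]
Since $\Phi$ is quadratic, this adds two terms to $\Phi(s)$. The mixed term is a sum of a bounded number of monomials, of degree at least $l-O(1)$, with coefficients $O(\sqrt k)$. Its primitive is $O(k^{-1/2})$ on $\cD$.

The other term is $kz^{k-1}\Phi(\sigma(z,z^k))$. Write $\Phi(\sigma(\zeta,\xi))=\sum a_{jm}\zeta^j\xi^m$, a finite sum with $j\in\mathbb Z$ and $m\ge0$. At $z=t\zeta$ the primitive of this term is
\[
\sum a_{jm}\frac{k\,z^{k(m+1)+j}}{k(m+1)+j}=\sum a_{jm}\,\zeta^j\,\frac{(z^k)^{m+1}}{m+1}+O(1/k),
\]
because $|t^j-1|\,t^k=O(1/k)$ uniformly on $(0,1]$. The real part of the last sum is $G(\zeta,z^k)$. This proves \eqref{eqGlue}.

Statement (i) follows since $G(\zeta,0)=0$. Next, let $z_n\to z$ in $\cD$. If $|z|<1$, then $X^n(z_n)\to X(z)$. If $|z|=1$, then every limit point of $X^n(z_n)$ lies in $X(z)+G(z,\cD)$. This gives (ii). Finally, by the Riemann--Lebesgue lemma, the image of Lebesgue measure on $E$ under $\zeta\mapsto(\zeta,\zeta^{k})$ converges weakly to the product measure on $E\times\T$ as $k\to\infty$. This gives (iii).
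\end{proof}

\subsection{The Extremal Function}

\begin{definition}
For open sets $O,V\subset\R^3$ and $x\in O$, put
\[
w_{O,V}(x)=\sup_X\,|\{\zeta\in\T: X(\zeta)\in V\}| ,
\]
where $X$ runs through the polynomial discs with $X(0)=x$ and $X(\cD)\subset O$.
\end{definition}

The function $w=w_{O,V}$ has values in $[0,1]$ and equals $1$ on $O\cap V$. It is lower semicontinuous, since competing discs can be translated slightly.

\begin{lemma}\label{lemSelect}
Let $X$ be a polynomial disc, and let $E\subset\T$ be compact with $X(E)\subset O$. Let $a$ be a continuous function on $E$ with $a<w\circ X$. Then there is a family $G$ such that $X(\zeta)+G(\zeta,\cD)\subset O$ whenever $\zeta\in E$ or $G(\zeta,\cdot)\not\equiv0$, and
\[
|\{(\zeta,\xi)\in E\times\T: X(\zeta)+G(\zeta,\xi)\in V\}|\ge\int_Ea .
\]
\end{lemma}

\begin{proof}
We may assume $|E|>0$. Each point of $E$ has a neighborhood in $\T$ on which the translates of a single competing disc can be used. By compactness we find $\eta>0$, finitely many closed arcs $I_i$ with disjoint interiors covering $E$, and polynomial discs $G_i$ with $G_i(0)=0$, such that
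\[
\begin{aligned}
X(\zeta)+G_i(\cD)&\subset O &&\text{for }\zeta\in I_i,\\
|\{\xi\in\T: X(\zeta)+G_i(\xi)\in V\}|&>a(\zeta)+\eta &&\text{for }\zeta\in I_i\cap E .
\end{aligned}
\]
Choose a continuous $\chi:\T\to[0,1]$ which vanishes outside the interiors of the arcs, and equals $1$ on $E$ except for a set of measure less than $\eta|E|$. Put $G(\zeta,\xi)=G_i(\chi(\zeta)\xi)$ for $\zeta\in I_i$, and $G=0$ elsewhere. If $G_i$ is defined by $s_i$, then $G$ is the family defined by $\sigma(\zeta,\xi)=\sqrt{\chi(\zeta)}\,s_i(\chi(\zeta)\xi)$. It has the required properties.
\end{proof}

\begin{proposition}\label{propSuper}
The function $w_{O,V}$ is superharmonic on every minimal surface immersed in $O$.
\end{proposition}

\begin{proof}
Let $X$ be a polynomial disc in $O$, and let $a<w\circ X$ be continuous on $\T$. Apply Lemma \ref{lemSelect} with $E=\T$, and then Lemma \ref{lemGlue}. For large $n$ the discs $X^n$ lie in $O$ by (ii), so $w(X(0))\ge\int_\T a$ by (iii). Taking the supremum over $a$ gives
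\[
w(X(0))\ge\int_\T w\circ X .
\]
By lower semicontinuity and Fatou's lemma, this inequality passes to every conformal minimal immersion into $O$ defined near $\cD$.
\end{proof}

\subsection{Boundary Values along a Minimal Surface}
Let $M\subset\R^3$ be a properly embedded minimal surface, let $A\subset\R^3$ be open, and put $O=A\setminus M$. For $w=w_{O,V}$ and $y\in M\cap A$ we define
\[
w_*(y)=\liminf_{x\to y,\ x\in O}w(x).
\]
Embeddedness is used in the next lemma, which links $w$ to the Brownian motion of $M$.

\begin{lemma}\label{lemTrace}
The function $w_*$ is superharmonic on $M\cap A$, and $w_*=1$ on $M\cap A\cap V$.
\end{lemma}

\begin{proof}
The second statement is clear, and $w_*$ is lower semicontinuous. Fix $y\in M\cap A$, with unit normal $\nu$. In a small cylinder about $y$ with axis $\nu$, contained in $A$, the surface $M$ is a single graph. Let $\varphi$ be an isothermal parametrization of $M$ with $\varphi(0)=y$, and let $s>0$ be small.

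Choose $x_n\to y$ in $O$ with $w(x_n)\to w_*(y)$. Write $x_n=\varphi(z_n)+t_n\nu$, where $z_n\to0$, $t_n\to0$ and $t_n\ne0$. For large $n$, the minimal disc $z\mapsto\varphi(z_n+sz)+t_n\nu$ is a small vertical translate of a piece of the graph, so it lies in $O$. By Proposition \ref{propSuper},
\[
w(x_n)\ge\int_\T w\big(\varphi(z_n+s\zeta)+t_n\nu\big).
\]
Fatou's lemma gives $w_*(y)\ge\int_\T w_*(\varphi(s\zeta))$.
\end{proof}

\begin{lemma}\label{lemPush}
Let $y\in M$ and $\rho,\eta>0$. There is $\delta\in(0,\rho)$, depending only on $M$, $y$, $\rho$ and $\eta$, with the following property. If $B(y,\rho)\subset A$ and $w_*\ge c\ge0$ on $M\cap B(y,\rho)$, then $w\ge(1-\eta)c$ on $B(y,\delta)\setminus M$.
\end{lemma}

\begin{proof}
Decrease $\rho$ so that $M\cap B(y,\rho)$ is a graph with small slope over $T_yM$. For $x\in B(y,\delta)\setminus M$, let $\Delta$ be a flat disc with center $x$ and radius $\rho/2$, in a plane parallel to the normal of $M$ at $y$. If $\delta$ is small, then $M\cap\overline\Delta$ contains an arc which joins a point within distance $2\delta$ of $x$ to $\partial\Delta$. By Beurling's estimate, Brownian motion in $\Delta$ started at $x$ hits $M$ before $\partial\Delta$ with probability at least $1-C\sqrt{\delta/\rho}$, where $C$ is an absolute constant. The function $w$ is non-negative and superharmonic on $\Delta\setminus M$, with lower limits at least $c$ along $M$. Hence $w(x)\ge(1-C\sqrt{\delta/\rho})\,c$.
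\end{proof}

\section{Hyperbolic Surfaces can be Avoided}\label{secHyp}

Let $B_j$ be the closed ball of radius $j$ about the origin, so that $B_0=\{0\}$. We first give a construction that applies to any closed obstacle.

\begin{proposition}\label{propBuild}
Let $\mathcal C\subset\R^3$ be closed, and put $O_j=\R^3\setminus(\mathcal C\cup B_j)$. Let $\varepsilon_j>0$ satisfy $2\sum_{j\ge0}\varepsilon_j<\varepsilon$. Suppose that there are open sets $V_j$ with $V_j\setminus\mathcal C\subset O_j$ and
\begin{equation}\label{eqChain}
w_{O_j,V_{j+1}}>1-\varepsilon_j\quad\text{on }V_j\setminus\mathcal C,\qquad j=0,1,2,\dots
\end{equation}
Then for every $p\in V_0\setminus\mathcal C$ there is a proper conformal minimal immersion $X:\D\to\R^3$ with $X(0)=p$, whose Brownian motion started at $0$ never hits $\mathcal C$ with probability at least $1-\varepsilon$.
\end{proposition}

\begin{proof}
Let $\omega$ be the path of planar Brownian motion from $0$, stopped at $\T$. It is a compact subset of $\cD$ which meets $\T$ only in its endpoint, and the endpoint is uniformly distributed. We construct polynomial discs $X_j$ with $X_j(0)=p$, compact sets $E_j\subset\T$, and radii $t_j\uparrow1$, such that:
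\begin{enumerate}[(1)]
\item $|X_j|>i$ on $\{t_i\le|z|\le1\}$ for $0\le i\le j$;
\item $X_j(E_j)\subset V_j\setminus\mathcal C$;
\item with probability at least $1-2\sum_{i<j}\varepsilon_i$, the path $\omega$ ends in $E_j$ and $X_j(\omega)\cap\mathcal C=\emptyset$.
\end{enumerate}
In addition, $X_{j+1}$ will be an immersion, and as close to $X_j$ as we wish on any given compact subset of $\D$. We start with $X_0\equiv p$, $E_0=\T$ and $t_0=1/2$.

\smallskip
{\em Step 1: advancing the points of $E_j$.} By (2) and \eqref{eqChain}, Lemma \ref{lemSelect} applies to $X_j$ and $E_j$, with $O=O_j$, $V=V_{j+1}$ and $a=1-\varepsilon_j$. Let $X^n$ be the discs which Lemma \ref{lemGlue} associates with the resulting family.

All attached discs lie outside $B_j$. So by (ii) the inequalities (1) hold for $X^n$ when $n$ is large. For $\zeta\in E_j$ the attached disc also misses $\mathcal C$. Applying (ii) with $K=\omega$, we see that each path in the event (3) satisfies $X^n(\omega)\cap\mathcal C=\emptyset$ for all large $n$. The probability that this fails within the event (3) therefore tends to $0$. By (iii), applied to the open set $V_{j+1}\setminus\mathcal C$,
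\[
\liminf_n|\{\zeta\in E_j: X^n(\zeta)\in V_{j+1}\setminus\mathcal C\}|\ge|E_j|-\varepsilon_j .
\]
We can thus fix $X'=X^n$ with $n$ large, and a compact set $E_{j+1}\subset E_j$, as follows. The disc $X'$ satisfies (1) for $i\le j$, and $X'(E_{j+1})\subset V_{j+1}\setminus\mathcal C$. The probability in (3), taken for $X'$ and $E_{j+1}$, has dropped by less than $\frac32\varepsilon_j$.

\smallskip
{\em Step 2: pushing the remaining boundary outwards.} We have $X'\ne0$ on $\T$. The oriented planes $X'(\zeta)^\perp$ form a trivial bundle over $\T$. So there is a continuous isotropic vector $\alpha(\zeta)$ whose real and imaginary parts are an orthonormal basis of $X'(\zeta)^\perp$. After multiplying $\alpha$ by $\zeta$ if necessary, it lifts under the double covering: $\alpha=\Phi(\sigma)$ with $\sigma$ continuous on $\T$.

The compact sets $E_{j+1}$ and $\{\zeta\in\T:|X'(\zeta)|\le j+1\}$ are disjoint. Choose a continuous function $\lambda\ge0$ on $\T$ which is $0$ on the first and $j+2$ on the second. Then $\sqrt\lambda\,\sigma$ defines the family $G(\zeta,\xi)=\lambda(\zeta)\re(\xi\,\alpha(\zeta))$, and
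\[
|X'(\zeta)+G(\zeta,\xi)|^2=|X'(\zeta)|^2+\lambda(\zeta)^2|\xi|^2 .
\]
Apply Lemma \ref{lemGlue} to $X'$ and $G$. By \eqref{eqGlue}, the new discs have norm greater than $j+1$ on $\T$ when $n$ is large. The attached discs lie outside $B_j$, and they reduce to points over $E_{j+1}$. So, as in Step 1, (ii) preserves (1) for $i\le j$ and the inclusion of the image of $E_{j+1}$ in $V_{j+1}\setminus\mathcal C$, with an arbitrarily small loss in (3).

All these conditions survive a small uniform perturbation, again with a small loss in (3). We may therefore take the new disc $X_{j+1}$ to be an immersion. Finally choose $t_{j+1}\in(t_j,1)$, with $t_{j+1}>1-2^{-j}$, so that (1) holds for $i=j+1$. The required closeness to $X_j$ comes from (i).

\smallskip
{\em Step 3: the limit.} Once $X_j$ is constructed, $j\ge1$, choose $\delta_j\in(0,2^{-j})$ with two properties. First, every harmonic map within $\delta_j$ of $X_j$ on $\{|z|\le(1+t_j)/2\}$ is an immersion on $\{|z|\le t_j\}$. Second, $\dist(X_j(\omega),\mathcal C)>\delta_j$ with probability greater than $1-\varepsilon$; this is possible by (3). In the later steps we require
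\[
|X_{k+1}-X_k|\le2^{-k}\min_{1\le j\le k}\delta_j\quad\text{on }\{|z|\le(1+t_k)/2\} .
\]
Then $X_j$ converges locally uniformly to a conformal minimal immersion $X:\D\to\R^3$. It is proper, since $|X|\ge i$ on $\{t_i\le|z|<1\}$.

For each $j$, with probability greater than $1-\varepsilon$, the image under $X$ of the part of $\omega$ before it reaches $|z|=t_j$ misses $\mathcal C$. These events decrease with $j$, so their intersection has probability at least $1-\varepsilon$. By conformal invariance, Brownian motion for the metric induced by $X$ is a time change of the planar one. This completes the proof.
\end{proof}

\begin{theorem}\label{thmHyp}
Let $M\subset\R^3$ be a hyperbolic, properly embedded minimal surface. Then the conclusion of Proposition \ref{propBuild} holds for $\mathcal C=M$, for every $p\notin M$ and every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Place the origin on $M$, and choose $\varepsilon_j\in(0,1)$ with $2\sum\varepsilon_j<\varepsilon$. For $j\ge1$, let $H_j(y)$ be the probability that Brownian motion $b_t$ on $M$, started at $y$, ever hits $B_j$. This function is harmonic on $M\setminus B_j$. Put
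\[
\Gamma_j=\{y\in M\setminus B_j: H_j(y)<\varepsilon_j/2\} .
\]
Since $M$ is hyperbolic and proper, $|b_t|\to\infty$ almost surely. The expectation of $H_j(b_t)$ is the probability of a visit to $B_j$ after time $t$, so it tends to $0$. Hence $b_t$ almost surely hits the closed set
\[
\Gamma_j'=\{y\in M:|y|\ge j+1,\ H_j(y)\le\varepsilon_j/4\}\subset\Gamma_j .
\]

For $y\in\Gamma_j$ choose $\rho$ such that $B(y,\rho)$ misses $B_j$ and $M\cap B(y,\rho)\subset\Gamma_j$. Let $\delta(y)$ be given by Lemma \ref{lemPush} with $\eta=\varepsilon_j/2$. We define
\[
V_0=\R^3,\qquad V_j=\bigcup_{y\in\Gamma_j}B(y,\delta(y))\quad\text{for }j\ge1 .
\]
The radii $\delta(y)$ do not depend on $V_{j+1}$, so this definition is not circular. It remains to check \eqref{eqChain} for $w=w_{O_j,V_{j+1}}$.

Let $j\ge1$. By Lemma \ref{lemTrace}, $w_*$ is non-negative and superharmonic on $M\setminus B_j$, and it equals $1$ on $\Gamma_{j+1}'$. So $w_*(y)$ is at least the probability of hitting $\Gamma'_{j+1}$ before $B_j$, which is at least $1-H_j(y)$. Hence $w_*>1-\varepsilon_j/2$ on $\Gamma_j$. By Lemma \ref{lemPush},
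\[
w\ge(1-\varepsilon_j/2)^2>1-\varepsilon_j\quad\text{on }V_j\setminus M .
\]

For $j=0$ we have $O_0=\R^3\setminus M$. The same argument, with $A=\R^3$, gives $w_*=1$ on all of $M$. Given $x\notin M$, choose a plane through $x$ which is transversal to $M$ at some point. It meets $M$ in a set containing an arc, so its Brownian motion hits $M$ almost surely. Off $M$, the function $w$ is superharmonic on this plane, and it tends to $1$ along $M$. Therefore $w(x)=1$.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\begin{remark}
The argument for $j=0$ shows that $w_{\R^3\setminus M,\,\{|x|>R\}}\equiv1$ for every $R$, also when $M$ is parabolic. So any $M$ can be avoided, with probability close to $1$, up to any given radius. The type decides whether one proper surface can do this all the way to infinity.
\end{remark}

\section{Consequences}\label{secCons}

\begin{corollary}
Let $M$ and $S$ be properly immersed minimal surfaces with non-empty intersection, in a complete three-manifold with non-negative sectional curvatures.
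\begin{enumerate}[(a)]
\item If $M$ is parabolic, then a bounded harmonic function on $S$ is determined by its values on $S\cap M$.
\item If the intersection is compact, then $M$ and $S$ have the same type.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{thmPar} on each component of $S\setminus M$ to the difference of two such functions and to its negative. For (b), suppose that one of the surfaces is parabolic. By Corollary \ref{corHit}, Brownian motion on the other hits a fixed compact set almost surely from every starting point. It is therefore recurrent.
\end{proof}

Proposition \ref{propBuild} also shows that the plane in Theorem \ref{thmCKMR} cannot be bent downwards at infinity, however slowly. For surfaces above sublinear graphs, F. L\'opez and J. P\'erez \cite{LP} proved parabolicity under a hypothesis on the Gauss map. Some additional hypothesis is indeed needed.

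\begin{corollary}
Let $\phi:[0,\infty)\to(0,\infty)$ be continuous with $\phi(r)\to\infty$ as $r\to\infty$, and put
\[
W=\{x_3>-\phi(r)\},\qquad r=\sqrt{x_1^2+x_2^2} .
\]
For every $\varepsilon>0$ there is a proper conformal minimal immersion of $\D$ whose Brownian motion, started at $0$, stays in $W$ with probability at least $1-\varepsilon$.
\end{corollary}

\begin{proof}
Take $\mathcal C=\R^3\setminus W$ and $V_j=\{x_3>j\}$, and let $w=w_{O_j,V_{j+1}}$. Given $H>0$, choose $\rho>j$ with $\phi>H$ on $[\rho,\infty)$. A point with $r\ge\rho$ and $x_3\ge0$ lies in a vertical plane at distance $r$ from the axis. On the part $x_3>-H$ of this plane, $w$ is non-negative and superharmonic, and $w=1$ for $x_3\ge j+2$. Comparison with a linear function gives $w\ge H/(H+j+2)$ at that point.

Hence $w\to1$ at infinity on each horizontal plane in $V_j$. A non-negative superharmonic function on a plane is constant. So $w=1$ on $V_j$, and Proposition \ref{propBuild} applies.
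\end{proof}

\section{Capacity Potentials}\label{secCap}

Let $M\subset\R^3$ be a properly embedded minimal surface, transversal to the spheres of radii $0<\rho<R$. The {\em capacity potential} $u_{\rho,R}$ is the continuous function on $M$ which is $0$ for $|y|\le\rho$, is $1$ for $|y|\ge R$, and is harmonic in between. Its value at $y$ is the probability that Brownian motion on $M$ from $y$ reaches radius $R$ before radius $\rho$.

For $p\notin M$ with $\rho<|p|<R$, let $\Pi(p)$ be as in Theorem \ref{thmC}. The competing surfaces need not be complete, and Brownian motion is killed when it leaves them.

\begin{theorem}\label{thmCap}
For every $y\in M$ with $\rho<|y|<R$,
\[
\lim_{p\to y,\ p\notin M}\Pi(p)=u_{\rho,R}(y).
\]
\end{theorem}

\begin{proof}
Brownian motion on $M$ crosses a transversal sphere immediately after hitting it. Hence $u_{\rho',R'}(y)\to u_{\rho,R}(y)$ as $\rho'\to\rho$ and $R'\to R$.

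{\em Upper bound.} Choose $\rho'<\rho$ and $R'<R$ close to $\rho$ and $R$. Let $F$ be the transplant \eqref{eqTrans} of $u_{\rho',R'}$, with
\[
c=\big(\min\{\rho-\rho',\,R-R'\}\big)^{-1/2}.
\]
Then $F(q)\ge1$ for $|q|\ge R$. If $|q|>\rho$ and $F(q)<1$, then the foot points of $q$ have norm greater than $\rho'$, and there $u_{\rho',R'}$ is superharmonic. By Theorem \ref{thmTrans}, the non-negative function $\min\{F,1\}$ is superharmonic on every minimal surface in $\{|x|>\rho\}\setminus M$. Optional stopping gives
\[
\Pi(p)\le F(p)\le u_{\rho',R'}(y)+c\sqrt{|p-y|} .
\]
Now let $p\to y$, and afterwards $\rho'\to\rho$ and $R'\to R$.

{\em Lower bound.} Put $O=\{|x|>\rho\}\setminus M$, $V=\{|x|>R\}$ and $w=w_{O,V}$. Polynomial discs can be perturbed to immersions, so $\Pi\ge w$ by conformal invariance. By Lemma \ref{lemTrace}, $w_*$ is non-negative and superharmonic on $M\cap\{|x|>\rho\}$, and it equals $1$ on $M\cap V$. Hence $w_*\ge u_{\rho,R'}$ there, for every $R'>R$ close to $R$. Letting $R'\to R$ we obtain
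\[
\liminf_{p\to y}\Pi(p)\ge w_*(y)\ge u_{\rho,R}(y). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Alarc\'on and F. Forstneri\v{c}, The Calabi--Yau problem, null curves, and Bryant surfaces, {\em Math. Ann.} 363 (2015).

\bibitem{BJP} G. P. Bessa, L. P. Jorge and L. F. Pessoa, Stochastic half-space theorems for minimal surfaces and $H$-surfaces of $\R^3$, preprint (2021).

\bibitem{CMbook} T. H. Colding and W. P. Minicozzi II, {\em A Course in Minimal Surfaces}, Grad. Stud. Math. 121, Amer. Math. Soc., 2011.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Minimal submanifolds confined in space, arXiv:2605.15031.

\bibitem{CKMR} P. Collin, R. Kusner, W. H. Meeks III and H. Rosenberg, The topology, geometry and conformal structure of properly embedded minimal surfaces, {\em J. Differential Geom.} 67 (2004); arXiv:math/0401267.

\bibitem{DF} B. Drinovec Drnov\v{s}ek and F. Forstneri\v{c}, Minimal hulls of compact sets in $\R^3$, {\em Trans. Amer. Math. Soc.} 368 (2016).

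\bibitem{For} F. Forstneri\v{c}, Domains without parabolic minimal submanifolds and weakly hyperbolic domains, {\em Bull. Lond. Math. Soc.} 55 (2023).

\bibitem{GLMM} E. S. Gama, J. H. S. de Lira, L. Mari and A. A. de Medeiros, A barrier principle at infinity for varifolds with bounded mean curvature, {\em J. Lond. Math. Soc.} 105 (2022).

\bibitem{Gri} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, {\em Bull. Amer. Math. Soc.} 36 (1999).

\bibitem{HM} D. Hoffman and W. H. Meeks III, The strong halfspace theorem for minimal surfaces, {\em Invent. Math.} 101 (1990).

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, {\em J. Differential Equations} 83 (1990).

\bibitem{LP} F. J. L\'opez and J. P\'erez, Parabolicity and Gauss map of minimal surfaces, {\em Indiana Univ. Math. J.} 52 (2003).

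\bibitem{MMT} S. Markvorsen, S. McGuinness and C. Thomassen, Transient random walks on graphs and metric spaces with applications to hyperbolic surfaces, {\em Proc. London Math. Soc.} 64 (1992).

\bibitem{MP} S. Markvorsen and V. Palmer, Extrinsic isoperimetric analysis on submanifolds with curvatures bounded from below, arXiv:0709.0274.

\bibitem{Maz} L. Mazet, A general halfspace theorem for constant mean curvature surfaces, {\em Amer. J. Math.} 135 (2013).

\bibitem{MeP} W. H. Meeks III and J. P\'erez, The classical theory of minimal surfaces, {\em Bull. Amer. Math. Soc.} 48 (2011), 325--407.

\bibitem{Mor} S. Morales, On the existence of a proper minimal surface in $\R^3$ with the conformal type of a disk, {\em Geom. Funct. Anal.} 13 (2003).

\bibitem{Neel} R. W. Neel, A martingale approach to minimal surfaces, {\em J. Funct. Anal.} 256 (2009); arXiv:0805.0556.

\bibitem{Pol} E. A. Poletsky, Holomorphic currents, {\em Indiana Univ. Math. J.} 42 (1993).

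\bibitem{RSS} H. Rosenberg, F. Schulze and J. Spruck, The half-space property and entire positive minimal graphs in $M\times\R$, {\em J. Differential Geom.} 95 (2013).

\end{thebibliography}

\end{document}
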